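\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Regularity of locally stable solutions]{A direct proof of the regularity of locally stable solutions up to dimension nine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dupaigne and Farina on the smoothness of locally stable weak solutions to $-\Delta u=f(u)$, for $f$ nonnegative and convex and $N\le 9$. It uses neither an approximation by smooth solutions nor the a priori estimate of Cabr\'e, Figalli, Ros-Oton and Serra.
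\end{abstract}

\maketitle

\section{Introduction and main results}

This note gives an elementary proof of the interior regularity theorem of Dupaigne and Farina \cite{df}. Their theorem concerns the solutions defined below.

\begin{definition}
Let $\Omega\subset\R^N$ be open and $f\in C^1([0,+\infty))$. By a \textbf{solution} we mean a nonnegative function $u\in H^1_{loc}(\Omega)$ with $f(u)\in L^1_{loc}(\Omega)$ and
\begin{equation}\label{eq}
-\Delta u=f(u)\qquad\text{in }\mathcal D'(\Omega).
\end{equation}
It is \textbf{stable} in an open set $\omega\subset\Omega$ when $f'(u)\in L^1_{loc}(\omega)$ and
\begin{equation}\label{stab}
\int_\omega f'(u)\varphi^2\le\int_\omega|\nabla\varphi|^2\qquad\forall\,\varphi\in C^1_c(\omega),
\end{equation}
and \textbf{locally stable} when such sets $\omega$ cover $\Omega$.
\end{definition}

Three standard examples should be kept in mind (see \cite{dup,df}).
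\begin{enumerate}
\item Poincar\'e's inequality on small balls shows that every $C^2$ solution is locally stable.
\item A solution with $f'(u)\in L^1_{loc}(\Omega)$ has \emph{finite Morse index} if the subspaces of $C^1_c(\Omega)$ whose nonzero elements all violate \eqref{stab} have bounded dimension. Such a solution is locally stable. The argument is recalled at the end of Section \ref{S2}.
\item For $N\ge10$, the function $-2\ln|x|$ is an unbounded stable solution in the unit ball, with $f(t)=2(N-2)e^t$.
\end{enumerate}

\medskip

The result to be proved is \cite[Theorem 7]{df}. By the last example, its range of dimensions is optimal.

\begin{theorem}[\cite{df}]\label{main}
Let $1\le N\le9$, let $\Omega\subset\R^N$ be open and let $f\in C^1([0,+\infty))$ be nonnegative and convex. Then every locally stable solution of \eqref{eq} belongs to $C^{2,\beta}_{loc}(\Omega)$ for all $\beta\in(0,1)$. The same is true of every solution of finite Morse index.
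\end{theorem}

We obtain it from a decay estimate, which we establish directly for the weak solution. Throughout, $B_r=B(0,r)$ and $F(t)=\int_0^tf(s)\,ds$.

\begin{theorem}\label{decay}
Let $2\le N\le 9$ and let $f$ be as in Theorem \ref{main}. If $u\in H^1(B_3)$ is a stable solution of \eqref{eq} in $B_3$, then $F(u)\in L^1(B_2)$ and
\[
\int_{B_\eps}|\nabla u|^2\le C\,\eps^{N-2+\frac1{50}}\int_{B_2}\big(|\nabla u|^2+F(u)\big)\qquad\forall\,\eps\in(0,1],
\]
where $C$ is an absolute constant.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item The proof in \cite{df} has three parts. One constructs smooth stable solutions of truncated equations, identifies their limit with $u$ through a comparison theorem, and applies to them the H\"older estimate of Cabr\'e, Figalli, Ros-Oton and Serra \cite{cfrs}. Cabr\'e's simplified proof of that estimate \cite{c1,c2} combines a weighted bound on the radial derivative, Hessian bounds drawn from the Sternberg--Zumbrun inequality, interpolation, a radial Poincar\'e inequality and a hole-filling iteration.

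\item Huang, Zhou and Zou \cite{hzz} have recently removed the sign condition on $f$ and found a short proof of the radial Poincar\'e inequality. Short proofs of the H\"older estimate for $N\le5$ appear in \cite{pzz,hzz}. Both papers reach weak solutions by approximation.

\item Of the steps listed in (1), we keep only the bound on the radial derivative. The new point is that the test function behind this bound also controls $F(u)$, and that for convex $f$ the function $F(u)$ controls the \emph{whole} gradient. Theorem \ref{decay} then comes down to three linear inequalities between three integrals. No second derivative of $u$ is estimated, and there is no compactness argument and no iteration.

\item Convexity is essential to our method. We do not recover the estimates of \cite{cfrs,hzz} for classical solutions with nonconvex $f$.
\end{enumerate}
\end{remark}

\begin{remark}
Several ingredients are borrowed.
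\begin{enumerate}
\item The test function $(x\cdot\nabla u)|x|^{-a/2}$ comes from \cite{cfrs} and, for radial solutions, from Cabr\'e and Capella \cite{cc}. When $u\in C^2$, the first inequality of Lemma \ref{dilation} below is Pohozaev's identity, and the inequality between the two outer terms is \cite[Lemma 2.1]{cfrs}. What we add there is a proof for singular solutions, by a one-sided difference quotient.

\item The fact that a stable solution has less energy than the functions below it, when $f$ is convex, is well known. Nedev combined this one-sided minimality with Pohozaev's identity to show that extremal solutions in convex domains lie in $H^1_0$; see \cite[Theorem 2.9]{cs}. Comparison with the harmonic extension, as in Lemma \ref{harmonic}, goes back to Morrey \cite{morrey}.
\end{enumerate}
\end{remark}

The comparison theorem of \cite{df} plays no role in our proof. Since the classification and symmetry results of that paper rest on it, we give it a short proof in the Appendix.

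\section{Proofs}\label{S2}

We use Lemmas \ref{harmonic} and \ref{dilation}, which are proved in Section \ref{S3}.

\medskip

\noindent{\bf Proof of Theorem \ref{decay}.}
Set $\delta=\frac1{50}$, $a=N-2+\delta$ and $M=\int_{B_2}(|\nabla u|^2+F(u))$. The number $M$ is finite by \eqref{Fint} below. Consider the Lipschitz function
\[
\eta(x)=\max\{|x|,\eps\}^{-a/2}\ \text{ in }B_1,\qquad \eta(x)=(2-|x|)^+\ \text{ outside }B_1,
\]
and the finite, nonnegative quantities
\[
X=\int_{B_1}|\nabla u|^2\eta^2,\qquad Y=\int_{B_1}F(u)\eta^2,\qquad Z=\int_{B_1}(x\cdot\nabla u)^2|\nabla\eta|^2 .
\]

Multiply the inequality of Lemma \ref{harmonic} by $ar^{-a-1}$ and integrate over $r\in(\eps,1)$. Since $\int_{\max\{|x|,\eps\}}^1ar^{-a-1}dr=\eta(x)^2-1$ for $x\in B_1$, Fubini's theorem gives
\[
X-M\le\frac a{N-1}X+2Y .
\]
Equivalently, $(1-\delta)X\le(N-1)(2Y+M)$, and so
\begin{equation}\label{XY}
X\le17\,Y+CM .
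\end{equation}

Next we use $\eta$ in Lemma \ref{dilation}. The region outside $B_1$ contributes at most $CM$, in absolute value, to each of the three terms of \eqref{chain}. We have $\nabla\eta=0$ in $B_\eps$ and $\nabla\eta=-\frac a2\eta\frac{x}{|x|^2}$ in $B_1\setminus B_\eps$. Hence, a.e. in $B_1$,
\[
\dv(x\eta^2)\ge(2-\delta)\eta^2,\qquad
-2(x\cdot\nabla u)\nabla u\cdot\nabla\eta^2=\frac8a(x\cdot\nabla u)^2|\nabla\eta|^2 .
\]
As $2(2-\delta)\ge3$, the second inequality in \eqref{chain} yields
\begin{equation}\label{YZ}
3Y\le Z+CM .
\end{equation}
The inequality between the outer terms of \eqref{chain} yields $\frac8aZ-\delta X\le Z+CM$. Here the assumption $N\le9$ is decisive: it gives $\frac8a-1\ge\frac{1-\delta}{7+\delta}\ge\frac18$, so that
\begin{equation}\label{ZX}
Z\le8\delta X+CM .
\end{equation}
From \eqref{XY}, \eqref{YZ} and \eqref{ZX} we get $X\le\frac{136}{150}X+CM$. Therefore
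\[
\eps^{-a}\int_{B_\eps}|\nabla u|^2\le X\le CM,
\]
as claimed.\hfill\qed

\bigskip

\noindent{\bf Proof of Theorem \ref{main}.}
If $N=1$, every solution is continuous, and $u''=-f(u)$ gives $u\in C^3$. Let $N\ge2$, let $u$ be locally stable and fix $x_0\in\Omega$. Choose $\rho>0$ such that $u$ is stable in $B(x_0,4\rho)\subset\subset\Omega$. For $y\in B(x_0,\rho)$, Theorem \ref{decay} applies to $u(y+\rho\,\cdot)$ with the nonlinearity $\rho^2f$. Thus, for $0<r\le\rho$,
\[
\int_{B(y,r)}|\nabla u|^2\le C\Big(\frac r\rho\Big)^{N-2+\frac1{50}}\int_{B(x_0,3\rho)}\big(|\nabla u|^2+F(u)\big),
\]
and the last integral is finite by \eqref{Fint}. Morrey's theorem \cite[Theorem 7.19]{gt} implies that an $H^1$ function whose Dirichlet integral on every ball of radius $r$ in its domain is at most $Kr^{N-2+2\alpha}$, with $0<\alpha<1$, belongs to $C^{0,\alpha}_{loc}$. Hence $u$ and $f(u)$ are locally H\"older continuous in $\Omega$, and $u\in C^2(\Omega)$ by Schauder theory. Now $f(u)$ is locally Lipschitz, and Schauder theory gives $u\in C^{2,\beta}_{loc}(\Omega)$ for all $\beta\in(0,1)$.

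It remains to recall why finite Morse index implies local stability (cf. \cite[Proposition 1.5.1]{dup}). Suppose that $f'(u)\in L^1_{loc}(\Omega)$ and that $u$ is stable in no neighborhood of $x_0$. Since $N\ge2$, there are smooth functions $0\le\zeta_j\le1$, each vanishing near $x_0$, with $\zeta_j\to1$ a.e. and $\nabla\zeta_j\to0$ in $L^2$. If $\varphi$ violates \eqref{stab}, so does $\varphi\zeta_j$ for large $j$. Working in smaller and smaller balls about $x_0$, we find infinitely many functions with disjoint supports that violate \eqref{stab}. So the Morse index is infinite.\hfill\qed

\section{Some auxiliary results}\label{S3}

We write $s^\pm=\max\{\pm s,0\}$. The first lemma is a routine extension of the class of test functions.

\begin{lemma}\label{test}
Let $\omega\subset\R^N$ be open.
\begin{enumerate}
\item[i)] If $z\in H^1(\omega)$ and $-\Delta z=g\in L^1_{loc}(\omega)$ with $g^-\in L^2(\omega)$, then $g\varphi\in L^1(\omega)$ and $\int\nabla z\cdot\nabla\varphi=\int g\varphi$ for all $\varphi\in H^1_0(\omega)$.
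\item[ii)] If $f$ is convex and $u$ is stable in $\omega$, then $f'(u)\varphi^2\in L^1(\omega)$ and the inequality in \eqref{stab} holds for all $\varphi\in H^1_0(\omega)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi\in C^\infty_c(\omega)$. By mollification, $|\varphi|$ is admissible in the equation for $z$, so
\[
\int|g\varphi|=\int\nabla z\cdot\nabla|\varphi|+2\int g^-|\varphi|\le C\|\varphi\|_{H^1}.
\]
Similarly, \eqref{stab} and $f'(u)\ge f'(0)$ give $\int|f'(u)|\varphi^2\le C\|\varphi\|_{H^1}^2$. The constants do not depend on $\varphi$, and both claims follow by density.
\end{proof}

For the rest of this section, $N\ge2$, $f$ is nonnegative and convex, and $u\in H^1(B_3)$ is a stable solution in $B_3$. Lemma \ref{test} justifies all the test functions used below. Since $f'$ is nondecreasing, Taylor's formula and the trapezoid rule give
\begin{equation}\label{convex}
2f(t)(t-s)-f'(t)(t-s)^2\ \le\ 2\big(F(t)-F(s)\big)\ \le\ \big(f(t)+f(s)\big)(t-s)
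\end{equation}
for $0\le s\le t$. Taking $s=0$, and testing \eqref{eq} with $u$ times a cut-off function, we see that
\begin{equation}\label{Fint}
0\le2F(u)\le\big(f(0)+f(u)\big)u\in L^1_{loc}.
\end{equation}

\begin{lemma}\label{harmonic}
For a.e. $r\in(0,1)$,
\[
\int_{B_r}|\nabla u|^2\le\frac r{N-1}\int_{\partial B_r}|\nabla u|^2+2\int_{B_r}F(u).
\]
\end{lemma}

\begin{proof}
Let $h$ be the harmonic function in $B_r$ such that $w=u-h\in H^1_0(B_r)$. As $u$ is nonnegative and superharmonic, $0\le h\le u$. The equation, the first inequality in \eqref{convex}, the bound $F(h)\ge0$ and stability give
\[
2\int_{B_r}|\nabla w|^2=2\int_{B_r}f(u)w\le\int_{B_r}\big(2F(u)+f'(u)w^2\big)\le\int_{B_r}\big(2F(u)+|\nabla w|^2\big).
\]
Therefore
\[
\int_{B_r}|\nabla u|^2=\int_{B_r}|\nabla h|^2+\int_{B_r}|\nabla w|^2\le\int_{B_r}|\nabla h|^2+2\int_{B_r}F(u).
\]
For a.e. $r$, the trace of $u$ belongs to $H^1(\partial B_r)$ and its gradient is the tangential part $\nabla_Tu$ of $\nabla u$. Let $c_k$ be the squared $L^2(\partial B_r)$ norm of its projection on the spherical harmonics of degree $k$. We conclude with the classical inequality
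\[
\int_{B_r}|\nabla h|^2=\sum_{k\ge1}\frac kr\,c_k\le\frac r{N-1}\sum_{k\ge1}\frac{k(k+N-2)}{r^2}\,c_k=\frac r{N-1}\int_{\partial B_r}|\nabla_Tu|^2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{dilation}
For every Lipschitz function $\eta$ with compact support in $B_3$,
\begin{equation}\label{chain}
\begin{split}
&\int\Big(|\nabla u|^2\big(\dv(x\eta^2)-2\eta^2\big)-2(x\cdot\nabla u)\nabla u\cdot\nabla\eta^2\Big)\\
&\qquad\qquad\le\ 2\int F(u)\dv(x\eta^2)\ \le\ \int(x\cdot\nabla u)^2|\nabla\eta|^2 .
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Fix $R<3$ such that $B_R$ contains the support of $\eta$. For $1<\lambda<3/R$, set $v(x)=u(\lambda x)$ and $w=u-v$. Then $-\Delta v=\lambda^2f(v)$ in $B_R$. Since $w(x)=-\int_1^\lambda x\cdot\nabla u(sx)\,ds$ and dilations act continuously on $L^2$,
\begin{equation}\label{lim1}
\frac w{\lambda-1}\to-x\cdot\nabla u\quad\text{and}\quad\nabla v\to\nabla u\qquad\text{in }L^2(B_R),\text{ as }\lambda\searrow1 .
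\end{equation}
Also, for $g\in L^1_{loc}(B_3)$, a change of variables and dominated convergence give
\begin{equation}\label{lim2}
\int\frac{g(x)-g(\lambda x)}{\lambda-1}\,\eta^2=\int g(x)\,\frac{\eta^2(x)-\lambda^{-N}\eta^2(x/\lambda)}{\lambda-1}\to\int g\dv(x\eta^2).
\end{equation}

We apply stability to $w^+\eta$, and then test the equation for $w$ with $w^+\eta^2$:
\begin{align*}
\int f'(u)(w^+\eta)^2\le\int|\nabla(w^+\eta)|^2&=\int\nabla w\cdot\nabla(w^+\eta^2)+\int(w^+)^2|\nabla\eta|^2\\
&\le\int\big(f(u)-\lambda^2f(v)\big)w^+\eta^2+\int w^2|\nabla\eta|^2 .
\end{align*}
Let $D=\big(f'(u)w-f(u)+f(v)\big)w^+$, which is nonnegative by convexity. We have shown that
\begin{equation}\label{key}
\int D\eta^2+(\lambda^2-1)\int f(v)w^+\eta^2\le\int w^2|\nabla\eta|^2 .
\end{equation}
Both inequalities in \eqref{chain} come from \eqref{key}.

\smallskip

\emph{First inequality.} Almost everywhere in $B_R$,
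\[
\big(f(u)+f(v)\big)w\le2\big(F(u)-F(v)\big)+D .
\]
Indeed, where $w\ge0$ this is the left half of \eqref{convex} with $(s,t)=(v,u)$, and where $w<0$ it is the right half with $(s,t)=(u,v)$. Test the sum of the equations for $u$ and $v$ with $w\eta^2$. This pointwise bound, the inequality $f(v)w\le f(v)w^+$ and \eqref{key} give
\begin{align*}
\int\big(|\nabla u|^2-|\nabla v|^2\big)\eta^2+\int w\nabla(u+v)\cdot\nabla\eta^2
&=\int\big(f(u)+\lambda^2f(v)\big)w\eta^2\\
&\le2\int\big(F(u)-F(v)\big)\eta^2+\int w^2|\nabla\eta|^2 .
\end{align*}
The last integral is $O((\lambda-1)^2)$, and $|\nabla v(x)|^2=\lambda^2|\nabla u|^2(\lambda x)$. Divide by $\lambda-1$ and let $\lambda\searrow1$. Using \eqref{lim1}, and \eqref{lim2} with $g=|\nabla u|^2$ and $g=F(u)$, we obtain the first inequality in \eqref{chain}.

\smallskip

\emph{Second inequality.} Drop $D$ from \eqref{key} and divide by $(\lambda-1)^2$. Let $\lambda\searrow1$ along a sequence for which the first limit in \eqref{lim1} holds a.e., so that also $v\to u$ a.e. By Fatou's lemma,
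\[
2\int f(u)(x\cdot\nabla u)^-\eta^2\le\int(x\cdot\nabla u)^2|\nabla\eta|^2 .
\]
For $k>0$, the function $F(\min\{u,k\})$ belongs to $H^1(B_3)$, and
\[
\int F(\min\{u,k\})\dv(x\eta^2)=-\int_{\{u<k\}}f(u)(x\cdot\nabla u)\eta^2\le\int f(u)(x\cdot\nabla u)^-\eta^2 .
\]
Let $k\to+\infty$, using \eqref{Fint} and dominated convergence.
\end{proof}

\appendix
\section{}

The next statement is \cite[Theorem 3]{df}. When $f(0)=0$, the choice $v=0$ gives \cite[Theorem 1]{df}. The first paragraph of the proof follows \cite{df}, and the second replaces their analysis of level sets.

\begin{proposition}[\cite{df}]
Let $\Omega\subset\R^N$ be a bounded domain with first Dirichlet eigenvalue $\lambda_1$, and let $f\in C^1([0,+\infty))$ be convex, of arbitrary sign. Let $u,v\in H^1(\Omega)$ be distinct solutions of \eqref{eq} with $0\le v\le u$ and $u-v\in H^1_0(\Omega)$. If $u$ is stable in $\Omega$, then $f$ is affine with slope $\lambda_1$ on $I=(\inf_\Omega v,\sup_\Omega u)$, both solutions are $C^\infty$, and $u-v$ is a positive first eigenfunction.
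\end{proposition}

\begin{proof}
The function $w=u-v$ satisfies $-\Delta w=f(u)-f(v)\ge-|f'(0)|w$. By the weak Harnack inequality \cite[Theorem 8.18]{gt}, a nonnegative and nonzero $H^1$ solution of this inequality is bounded away from zero on compact subsets of $\Omega$. So $1/w\in H^1_{loc}(\Omega)$. Lemma \ref{test} and convexity give
\[
\int_\Omega|\nabla w|^2=\int_\Omega\big(f(u)-f(v)\big)w\le\int_\Omega f'(u)w^2\le\int_\Omega|\nabla w|^2 .
\]
Equality holds throughout, which forces $f'(u)=f'(v)$ a.e.

Suppose that $f'$ is not constant on $I$. Then some $t\in I$ satisfies $f'(s)>f'(t)$ for all $s>t$. The set $\{v\le t<u\}$ is therefore negligible, and
\[
\mathbf 1_{\{v>t\}}=\frac{(u-t)^+-(v-t)^+}{w}\in W^{1,1}_{loc}(\Omega).
\]
A Sobolev function with values in $\{0,1\}$ on a domain is constant. Thus either $v>t$ a.e. or $u\le t$ a.e., and both contradict $t\in I$. So $f$ is affine on $I$, say with slope $b$, and $u,v$ are smooth by linear theory. Finally, $w\in H^1_0(\Omega)$ is a positive solution of $-\Delta w=bw$, whence $b=\lambda_1$.
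\end{proof}

\begin{thebibliography}{99}

\bibitem{c1} X. Cabr\'e, \emph{Estimates controlling a function by only its radial derivative and applications to stable solutions of elliptic equations}, arXiv:2211.13033.

\bibitem{c2} X. Cabr\'e, \emph{H\"older regularity of stable solutions to semilinear elliptic equations up to $\R^9$: full quantitative proofs}, arXiv:2205.11352.

\bibitem{cc} X. Cabr\'e and A. Capella, \emph{Regularity of radial minimizers and extremal solutions of semilinear elliptic equations}, J. Funct. Anal. \textbf{238} (2006), 709--733.

\bibitem{cfrs} X. Cabr\'e, A. Figalli, X. Ros-Oton and J. Serra, \emph{Stable solutions to semilinear elliptic equations are smooth up to dimension 9}, Acta Math. \textbf{224} (2020), 187--252.

\bibitem{cs} X. Cabr\'e and M. Sanch\'on, \emph{Geometric-type Sobolev inequalities and applications to the regularity of minimizers}, arXiv:1111.2801.

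\bibitem{dup} L. Dupaigne, \emph{Stable solutions of elliptic partial differential equations}, Chapman \& Hall/CRC, 2011.

\bibitem{df} L. Dupaigne and A. Farina, \emph{Regularity and symmetry for semilinear elliptic equations in bounded domains}, arXiv:2102.12157.

\bibitem{gt} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, Classics in Mathematics, Springer, 2001.

\bibitem{hzz} L.-H. Huang, Y. Zhou and W. Zou, \emph{Interior regularity for stable solutions of semilinear elliptic equations with sign-changing nonlinearities}, arXiv:2610.21641.

\bibitem{morrey} C. B. Morrey, \emph{Multiple integrals in the calculus of variations}, Springer, 1966.

\bibitem{pzz} F. Peng, Y. R.-Y. Zhang and Y. Zhou, \emph{Interior H\"older regularity for stable solutions to semilinear elliptic equations up to dimension 5}, arXiv:2204.06345.

\end{thebibliography}

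\end{document}
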